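\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\per}{per}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Route Past the Bethe Factor for the Permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that the permanent of a nonnegative
matrix has a deterministic polynomial-time \(c^n\)-approximation with
\(c<\sqrt2\).  The proof works for every constant \(c>1\).  We scale the
columns, normalize the rows to a large constant sum, and add up the weights of
all matchings.  Adjusting each column once shows that some scaling makes this
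sum a good estimate of the permanent, and unconstrained gradient descent finds
a scaling that is almost as good.
\end{abstract}

\section{Introduction}

For a matrix \(A\in\R_{\ge0}^{n\times n}\), the permanent
\[
  \per(A)=\sum_{\sigma\in S_n}\prod_{i=1}^nA_{i,\sigma(i)}
\]
is the total weight of the perfect matchings between rows and columns.  Exact
evaluation is \(\#\mathsf P\)-hard \cite{Valiant}, while randomized algorithms
reach any fixed relative error in polynomial time \cite{JSV}.  Deterministic
algorithms lag far behind.  Matrix scaling gives the factor \(e^n\) \cite{LSW},
and the Bethe permanent gives \((\sqrt2)^n\) and no better \cite{AR}.

Anari \cite{Anari} and, independently, Narang and Perkins \cite{NP} lowered the
base to some constant \(c<\sqrt2\).  Soon afterwards, Dong and Jain \cite{DJ}
and Kudria, Luo, and Majid \cite{KLM} showed that every base \(c>1\) is
attainable.  We give a simpler proof of this stronger statement.

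\begin{theorem}[Main theorem]\label{thm:main}
Fix any rational \(c>1\).  From a matrix \(A\in\Q_{\ge0}^{n\times n}\) one can
compute, deterministically and in time polynomial in its bit length, a rational
number \(L(A)\) with
\[
  L(A)\le\per(A)\le c^nL(A).
\]
\end{theorem}

The choice \(c=7/5<\sqrt2\) gives the main theorem of \cite{Anari}.  We use no
known inequality for permanents and no convex programming algorithm.  The only
outside algorithm is a test for a perfect matching in a bipartite graph.

\subsection{Proof overview}

Suppose that \(A\) is positive, and fix a large constant \(\lambda\).  Multiply
column \(j\) by \(y_j>0\), and then rescale every row to have sum \(\lambda\).
The total weight of \emph{all} matchings of the new matrix is at least its
permanent.  Undoing the scaling turns this total into an upper bound \(U(y)\) on
\(\per(A)\).  We prove three facts about it.

\paragraph*{The bound can be evaluated.}
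Bounded row sums make the usual vertex-deletion recursion for matchings a
contraction.  A constant number of levels therefore estimates \(U(y)\) well
enough.

\paragraph*{Some scaling is accurate.}
Let \(q(x)=\prod_i(Ax)_i\).  Then \(\per(A)=\partial_1\cdots\partial_nq\), and
\(U(y)\) results from replacing each \(\partial_j\) by
\(\partial_j+1/(\lambda y_j)\) and evaluating at \(y\).  We make these
replacements one at a time, choosing \(y_j\) as we go.  Each involves a single
real-rooted polynomial and costs at most a factor \(e^{2/\sqrt\lambda}\).

\paragraph*{Descent finds a comparable scaling.}
The recursion also gives an approximate subgradient of \(\log U\) with respect
to \(\log y\).  While the current scaling is much worse than the accurate one,
a step against this vector brings the two closer.  That can happen only
polynomially many times.

\subsection{Related work}

The proofs in \cite{Anari,NP} correct the Bethe permanent on approximate
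\(2\times2\) blocks, and so need a structural description of the matrices on
which it performs worst.  We do not use the Bethe permanent.

The closest works are \cite{DJ,KLM}.  Gamarnik and Katz \cite{GK} had
approximated the permanent of a bounded-degree expander by a sum over all
matchings.  The plan of handling every matrix by first reweighting it, with
bounded total weight at each vertex, belongs to \cite{DJ,KLM}, and we follow
it.  Dong and Jain choose vertex weights that equalize the probabilities of
being matched.  They control these weights by a correlation inequality of
Heilmann and Lieb \cite{HL}, and integrate along a family of optimizers in the
manner of Csikv\'ari \cite{Csikvari}.  Their algorithm minimizes a polynomial
approximation that is made convex by a Hessian estimate.  Kudria, Luo, and Majid
optimize over all edge weights under a budget \(\lambda\) at each vertex, with a
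maximum-weight assignment term in the objective.  They obtain logarithmic error
\(O(n/\sqrt\lambda)\) from the optimality conditions, the same correlation
inequality, and an integration over the budget.  Their algorithm is a projected
subgradient method driven by the deletion recursion.

Our simplification comes from normalizing each row separately and keeping only
the \(n\) column scalings as variables.  The bound then has a differential form,
and its accuracy follows from the one-variable calculation in
Theorem~\ref{thm:accuracy}.  That calculation replaces the study of optimizers,
the correlation inequality, and the integration.  Every positive \(y\) is
feasible, so the algorithm also needs no projection, assignment problem, or
convexification.  The two papers prove refinements that we do not recover:
strongly polynomial time in \cite{DJ}, and the factor
\(\exp(O(n(\log\log n)^2/\log n))\) in \cite{KLM}.

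The individual techniques have earlier sources.  Treating the variables of
\(q\) one at a time is Gurvits's method for the van der Waerden inequality
\cite{Gurvits}.  Paying for each differential operator by moving the evaluation
point is borrowed from the barrier method \cite{BSS,MSS}.  The truncated
recursion is that of Bayati, Gamarnik, Katz, Nair, and Tetali \cite{BGKNT}, and
feeding its estimates to a subgradient method comes from \cite{KLM}.  The
distance argument for such methods is classical \cite{Shor}.  Zero entries are
removed by smoothing, as in \cite{Anari}.

\paragraph*{Organization.}
Section~\ref{sec:prelim} proves two standard lemmas.  Section~\ref{sec:upper}
defines \(U\) and shows that it is accurate at some point.
Section~\ref{sec:subgradient} constructs the descent direction, and
Section~\ref{sec:completion} analyzes the algorithm.  Rounding and zero entries
are dealt with in Appendix~\ref{sec:zeros}.

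\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation.}
Throughout, \(m\ge2\) is a fixed integer and
\[
  t=1/m,\qquad \lambda=m^2.
\]
The exponent in a polynomial running time may depend on \(m\).  We write
\(\one\) and \(J\) for the all-ones vector and matrix, and \(\norm{\cdot}\) for
the Euclidean norm.  The symbol \(\log\) means the natural logarithm, applied
coordinatewise to vectors.

\subsection{Sums over matchings}

Let \(G\) be the complete bipartite graph on \(n\) rows and \(n\) columns.  For a
positive matrix \(B\), put
\[
  Z(B)=\sum_M\prod_{ij\in M}B_{ij},
\]
where \(M\) ranges over all matchings of \(G\), including the empty one.  Thus
\(Z(B)\ge1\) and \(Z(B)\ge\per(B)\).  Draw \(M\) with probability proportional to
its term in this sum, and let \(P_{ij}=\Pr[ij\in M]\).

\begin{lemma}[Matching estimates]\label{lem:estimates}
Let \(B\) be a positive rational matrix whose rows all sum to \(\lambda\).  In
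polynomial time one can compute rationals \(\widehat Z\) and \(\widehat P_{ij}\)
such that, for all \(i\) and \(j\),
\begin{equation}\label{eq:estimates}
  Z(B)\le\widehat Z\le e^{n/\lambda}Z(B),
  \qquad
  0\le\widehat P_{ij}-P_{ij}\le\frac{B_{ij}}{\lambda^2},
  \qquad
  \sum_{k}\widehat P_{ik}\le1.
\end{equation}
\end{lemma}

\begin{proof}
For an induced subgraph \(H\) of \(G\), let \(Z_H\) be the total weight of its
matchings.  For a vertex \(u\) of \(H\), let \(r(H,u)=Z_{H-u}/Z_H\in(0,1]\).
Splitting the matchings according to the partner of \(u\), if any, gives
\begin{equation}\label{eq:recursion}
  r(H,u)=\Bigl(1+\sum_{v}B_{uv}\,r(H-u,v)\Bigr)^{-1},
\end{equation}
where \(v\) ranges over the neighbors of \(u\) in \(H\) and \(B_{uv}\) is the
weight of the edge between them.  In particular, \(r(H,i)\ge1/(1+\lambda)\) for
every row \(i\).

\medskip\noindent\emph{Truncating the recursion.}
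Put \(r_0\equiv1\), and define \(r_{\ell+1}\) by the right side of
\eqref{eq:recursion} with \(r_\ell\) in place of \(r\).  These values lie in
\((0,1]\).  Call two nonnegative numbers \emph{\(\theta\)-close} if each is at
most \(1+\theta\) times the other.  Closeness is preserved by nonnegative linear
combinations and by reciprocals.  If \(s,s'\in[0,\lambda]\) are
\(\theta\)-close, then \(1+s\) and \(1+s'\) are
\(\frac{\lambda}{1+\lambda}\theta\)-close, because
\[
  1+s\le1+s'+\theta s'\le(1+s')\Bigl(1+\frac{\lambda}{1+\lambda}\theta\Bigr),
\]
and symmetrically.  Hence a step of the recursion at a column does not increase
\(\theta\), and a step at a row multiplies it by \(\lambda/(1+\lambda)\).

At rows, \(r_0\) is \(\lambda\)-close to \(r\).  By induction, \(r_{2\ell}\) at
rows and \(r_{2\ell+1}\) at columns are
\(\lambda(\frac{\lambda}{1+\lambda})^\ell\)-close to \(r\).  A constant
\(\ell=O(\lambda\log\lambda)\) therefore gives estimates \(\widehat r(H,u)\) that
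are \(\theta\)-close to \(r(H,u)\) with \(\theta=1/(8\lambda^2)\).  Each estimate
is an arithmetic formula of size \(n^{O(\ell)}\) in the entries of \(B\), so it
can be evaluated exactly in polynomial time.

\medskip\noindent\emph{Assembling the estimates.}
Let \(G_i\) be \(G\) with its first \(i-1\) rows deleted.  Then
\[
  Z(B)=\prod_{i=1}^n\frac1{r(G_i,i)},
  \qquad
  P_{ij}=B_{ij}\,r(G,i)\,r(G-i,j)\le B_{ij}.
\]
Define \(\widehat Z\) and \(\widehat P_{ij}\) by substituting \(\widehat r\) for
\(r\) and multiplying by \((1+\theta)^n\) and \((1+\theta)^2\), respectively.
Then \(Z(B)\le\widehat Z\le(1+\theta)^{2n}Z(B)\) and
\[
  P_{ij}\le\widehat P_{ij}\le(1+\theta)^4P_{ij}\le(1+\lambda^{-2})P_{ij}.
\]
This proves the first two claims.  The third follows from
\(\sum_kP_{ik}=1-r(G,i)\le\lambda/(1+\lambda)\) and
\(1+\lambda^{-2}\le(1+\lambda)/\lambda\).
\end{proof}

\subsection{Real-rootedness}

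The next lemma is a familiar closure property of real stable polynomials.  Its
proof is the Gauss--Lucas argument.  We write \(\partial_j\) for the derivative
in the \(j\)th variable.

\begin{lemma}[Real-rooted restrictions]\label{lem:roots}
Let \(A\) be positive, and let \(p\) be obtained from \(q(z)=\prod_i(Az)_i\) by
applying finitely many operators \(\partial_j+a\), each with its own index \(j\)
and constant \(a>0\).  Fix all variables of \(p\) but one at positive values.
The resulting polynomial \(f\) is positive on \((0,\infty)\), and \(f'/f\) is
nonnegative and nonincreasing there.
\end{lemma}

\begin{proof}
Let \(\Omega=\{z\in\C:\operatorname{Im}z>0\}\cup(0,\infty)\).  This set is closed
under addition and positive scaling, and its complement is
\((-\Omega)\cup\{0\}\).  In particular, \(q\) has no zero in \(\Omega^n\).

Suppose that a polynomial \(h\) has no zero in \(\Omega^n\), and fix
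\(z\in\Omega^n\).  As a function of its \(j\)th variable alone, \(h\) has roots
\(w_1,\ldots,w_d\notin\Omega\), where possibly \(d=0\).  Each \(z_j-w_\ell\) lies
in \(\Omega\), so the complex conjugate of
\[
  \frac{(\partial_jh+ah)(z)}{h(z)}=a+\sum_{\ell=1}^d\frac1{z_j-w_\ell}
\]
lies in \(\Omega\) and is nonzero.  By induction, \(p\) has no zero in
\(\Omega^n\).

Thus \(f\) has no root in \(\Omega\).  Its coefficients are real and nonnegative,
so it is positive on \((0,\infty)\) and all its roots \(w\) lie in
\((-\infty,0]\).  The claim follows from \(f'(s)/f(s)=\sum_w1/(s-w)\).
\end{proof}

\section{An upper certificate from column scalings}\label{sec:upper}

Fix a positive matrix \(A\).  For \(y\in\R_{>0}^n\), define
\begin{equation}\label{eq:U}
  B(y)_{ij}=\frac{\lambda A_{ij}y_j}{(Ay)_i},
  \qquad
  U(y)=Z(B(y))\,\frac{\prod_i(Ay)_i}{\prod_j(\lambda y_j)}.
\end{equation}
Every row of \(B(y)\) sums to \(\lambda\), and \(U\) does not change when \(y\) is
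multiplied by a positive scalar.  The fraction in the definition of \(U\) equals
\(\per(A)/\per(B(y))\).  Consequently
\begin{equation}\label{eq:upper}
  U(y)\ge\per(A)\qquad\text{for every }y\in\R_{>0}^n.
\end{equation}
The heart of the paper is that some \(y\) nearly reverses this inequality.

\begin{theorem}[Accurate scaling]\label{thm:accuracy}
There is a vector \(y^*\in\R_{>0}^n\) with \(U(y^*)\le e^{2tn}\per(A)\).
\end{theorem}

\begin{proof}
We write both sides in terms of one function, and then pass from one side to the
other in \(n\) steps.

\medskip\noindent\emph{A differential form.}
Let \(q(z)=\prod_i(Az)_i\).  For \(x,a\in\R_{>0}^n\), put
\[
  V(x,a)=\bigl[(\partial_1+a_1)\cdots(\partial_n+a_n)\,q\bigr](x),
\]
where the \(a_j\) are constants during differentiation.  By the product rule,
each derivative \(\partial_j\) selects a different linear factor \((Az)_i\) and
replaces it by \(A_{ij}\).  Hence
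\[
  V(x,a)=\sum_M\ \prod_{ij\in M}A_{ij}
  \prod_{\text{unmatched rows }i}(Ax)_i
  \prod_{\text{unmatched columns }j}a_j .
\]
Comparing with \eqref{eq:U} term by term, we see that \(V(x,a)=U(x)\) whenever
\(a_j=t^2/x_j\) for all \(j\).  We also see that \(V(\one,a)\to\per(A)\) as
\(a\to0\).

\medskip\noindent\emph{Adjusting one column.}
Fix \(x,a\) and a column \(k\).  We change only \(x_k\) and \(a_k\), so as to
arrange \(a_k=t^2/x_k\).  Let \(f\) be the polynomial
\(\prod_{j\ne k}(\partial_j+a_j)\,q\) as a function of its \(k\)th variable, with
the other variables fixed at their values in \(x\).  It depends on neither
\(x_k\) nor \(a_k\), and
\[
  V(x,a)=\rho f(x_k),
  \qquad\text{where}\quad
  \rho=\frac{f'(x_k)}{f(x_k)}+a_k>0.
\]
Take the new values
\[
  \widetilde x_k=x_k+\frac t\rho,
  \qquad
  \widetilde a_k=\frac{t^2}{\widetilde x_k}\le t\rho.
\]
By Lemma~\ref{lem:roots}, \(f'/f\le\rho\) on \([x_k,\widetilde x_k]\), and so
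\(f(\widetilde x_k)\le e^tf(x_k)\).  The new value of \(V\) is therefore
\[
  \left(\frac{f'(\widetilde x_k)}{f(\widetilde x_k)}+\widetilde a_k\right)
  f(\widetilde x_k)
  \le(\rho+t\rho)\,e^tf(x_k)
  =(1+t)e^t\,V(x,a).
\]

\medskip\noindent\emph{Adjusting every column.}
Start from \((\one,a)\) and adjust columns \(1,\ldots,n\) in turn.  The final
vector \(y^*\) satisfies \(U(y^*)\le((1+t)e^t)^n\,V(\one,a)\).  Since
\(1+t<e^t\), this is at most \(e^{2tn}\per(A)\) if the initial \(a\) is small
enough.
\end{proof}

\section{An approximate subgradient}\label{sec:subgradient}

The construction of \(y^*\) is not efficient, and the algorithm never computes
it.  We instead compute a direction from Lemma~\ref{lem:estimates}.  Since the
edge probabilities are estimated from above, the error below does not grow with
the distance between \(y\) and \(y'\).

\begin{lemma}[Approximate subgradient]\label{lem:subgradient}
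Given a positive rational matrix \(A\) and \(y\in\Q_{>0}^n\), one can compute in
polynomial time a vector \(g=g(y)\in\Q^n\) such that \(\norm g\le n\) and
\begin{equation}\label{eq:subgradient}
  \log U(y')\ge\log U(y)+\langle g,\log y'-\log y\rangle-\frac n\lambda
  \qquad\text{for every }y'\in\R_{>0}^n.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:estimates} to \(B=B(y)\), and complete \(\widehat P\) to a
matrix \(W\) with unit row sums:
\[
  s_i=\frac1\lambda\Bigl(1-\sum_j\widehat P_{ij}\Bigr)\ge0,
  \qquad
  W_{ij}=\widehat P_{ij}+s_iB_{ij},
  \qquad
  g_j=\sum_iW_{ij}-1.
\]
The numbers \(g_j+1\) are nonnegative and sum to \(n\), so
\(\norm g^2=\sum_j(g_j+1)^2-n\le n^2\).

Let \(B'=B(y')\) and \(D_{ij}=\log(B'_{ij}/B_{ij})\).  Then
\(D_{ij}=\alpha_i+\beta_j\), where \(\alpha_i=\log((Ay)_i/(Ay')_i)\) and
\(\beta=\log y'-\log y\).  The ratio \(Z(B')/Z(B)\) is the expectation of
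\(\exp(\sum_{ij\in M}D_{ij})\) over the random matching \(M\) defined by \(B\).
Jensen's inequality and \eqref{eq:U} give
\[
  \log\frac{U(y')}{U(y)}
  \ge\sum_{i,j}P_{ij}D_{ij}-\sum_i\alpha_i-\sum_j\beta_j
  =\langle g,\beta\rangle-\sum_{i,j}(W_{ij}-P_{ij})D_{ij}.
\]
The equality uses the row sums \(1\) and column sums \(g_j+1\) of \(W\).  Finally,
\(D_{ij}\le B'_{ij}/B_{ij}-1\), so \eqref{eq:estimates} gives
\[
  \sum_{i,j}(W_{ij}-P_{ij})D_{ij}
  \le\sum_is_i\sum_j(B'_{ij}-B_{ij})+\sum_{i,j}\frac{B'_{ij}}{\lambda^2}
  =\frac n\lambda,
\]
because the rows of both \(B\) and \(B'\) sum to \(\lambda\).
\end{proof}

\section{Completing the approximation bound}\label{sec:completion}

Let \(A\) now have positive integer entries, the largest being \(A_{\max}\).  Put
\[
  R=n^2\lceil\log_2(8\lambda nA_{\max})\rceil,
  \qquad
  \eta=\frac1{4n^2R},
  \qquad
  T=\frac R\eta=4n^2R^2.
\]
The algorithm starts at \(y^{(0)}=\one\).  For \(0\le k<T\), it takes a rounded
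gradient step to a positive rational vector \(y^{(k+1)}\) with
\begin{equation}\label{eq:step}
  \Bigl\lVert\log y^{(k+1)}-\log y^{(k)}+\frac{g(y^{(k)})}{n^2}\Bigr\rVert\le\eta.
\end{equation}
At each of \(y^{(0)},\ldots,y^{(T)}\), it evaluates \eqref{eq:U} with
\(\widehat Z\) in place of \(Z\).  Its output \(\widehat U(A)\) is the smallest of
these values.  Appendix~\ref{subsec:rounding} checks that all of this takes
polynomial time.

\begin{proposition}[Positive integer matrices]\label{prop:positive}
The output satisfies
\[
  \per(A)\le\widehat U(A)\le e^{4tn+1}\per(A).
\]
\end{proposition}

\begin{proof}
The first inequality follows from \eqref{eq:upper} and \(\widehat Z\ge Z\).  For
the second, take \(y^*\) from Theorem~\ref{thm:accuracy}, scaled so that its
smallest coordinate is \(1\).

\medskip\noindent\emph{The initial distance.}
Let \(Y\) be the largest coordinate of \(y^*\).  We have \(Z\ge1\),
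\((Ay^*)_i\ge Y\) for every \(i\), and \(\prod_jy^*_j\le Y^{n-1}\).  Therefore
\[
  \lambda^{-n}Y\le U(y^*)\le e^{2tn}\per(A)\le(8nA_{\max})^n.
\]
It follows that \(\norm{\log y^*}\le R\).

\medskip\noindent\emph{Progress toward \(y^*\).}
We claim that some \(k\le T\) satisfies
\begin{equation}\label{eq:good}
  \log U(y^{(k)})\le\log U(y^*)+\frac n\lambda+1.
\end{equation}
Suppose not, and write \(d_k=\log y^{(k)}-\log y^*\) and \(g_k=g(y^{(k)})\).
Lemma~\ref{lem:subgradient} with \(y'=y^*\) gives \(\langle g_k,d_k\rangle>1\).
Since \(\norm{g_k}\le n\),
\[
  \norm{d_k-g_k/n^2}^2\le\norm{d_k}^2-\frac2{n^2}+\frac1{n^2}
  =\norm{d_k}^2-\frac1{n^2}.
\]
If \(\norm{d_k}\le R\), the unrounded step thus reduces the norm by at least
\(1/(2n^2R)=2\eta\), and \eqref{eq:step} gives
\(\norm{d_{k+1}}\le\norm{d_k}-\eta\).  As \(\norm{d_0}\le R\), induction yields
\(\norm{d_T}\le R-T\eta=0\).  But then \(y^{(T)}=y^*\), which satisfies
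\eqref{eq:good}, a contradiction.

\medskip\noindent\emph{The output.}
Evaluating at the point in \eqref{eq:good} loses at most another factor
\(e^{n/\lambda}\).  Hence
\(\widehat U(A)\le e^{2tn+2n/\lambda+1}\per(A)\), and \(1/\lambda\le t\).
\end{proof}

\appendix

\section{Rounding and zero entries}\label{sec:zeros}

\subsection{Bit complexity}\label{subsec:rounding}

The number \(T\) is polynomial in the bit length of \(A\).  A step changes each
coordinate of \(\log y\) by at most \(1/n+\eta\le2\), so all coordinates that
arise lie in \([e^{-2T},e^{2T}]\).  To satisfy \eqref{eq:step}, it is enough to
compute each \(y_je^{-g_j/n^2}\) with relative error at most \(\eta/(2n)\).
Since \(|g_j|/n^2\le1\), we can do this by summing \(O(T)\) terms of the
exponential series and rounding the result to \(O(T)\) binary places.  Every
iterate then has \(O(T)\) bits per coordinate.  The remaining work consists of
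\(O(T)\) calls to Lemmas~\ref{lem:estimates} and~\ref{lem:subgradient} and
evaluations of \eqref{eq:U}, in exact arithmetic on inputs of polynomial length.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose \(m\ge2\) with \(e^{5/m}\le c\); for \(c=7/5\), one may take \(m=15\).  If
\(n<2m\), compute the permanent exactly.  If the nonzero entries of \(A\) contain
no perfect matching, return \(0\).  Otherwise clear denominators, which
multiplies the permanent by a known factor.  We may then assume that \(A\) is an
integer matrix with \(\per(A)\ge1\).

Let \(K=\prod_i\sum_j(A_{ij}+1)\), so that \(K\ge\per(A+J)\).  The matrix
\(KA+J\) has positive integer entries of polynomial bit length.  Since
\(\per(A+sJ)\) is a polynomial in \(s\) with nonnegative coefficients,
\[
  \per(A)\le K^{-n}\per(KA+J)=\per(A+J/K)
  \le\per(A)+\frac{\per(A+J)}K\le2\per(A).
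\]
Proposition~\ref{prop:positive} and \(tn\ge2\) now give
\[
  \per(A)\le K^{-n}\,\widehat U(KA+J)
  \le2e^{4tn+1}\per(A)\le e^{5tn}\per(A)\le c^n\per(A).
\]
Return \(L(A)=(cK)^{-n}\,\widehat U(KA+J)\).
\end{proof}

\section{Provenance}

This paper was written by an AI model with knowledge of \cite{Anari,DJ,KLM}.
The statement of Theorem~\ref{thm:main} is not new.  What we believe to be new
is the certificate \eqref{eq:U} and its analysis.  The proof has not been
checked by a proof assistant.

\end{document}
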